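\documentclass[aps,onecolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Ah}{\hat{\mathbf{A}}}
\newcommand{\el}{\bm{\ell}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{Threshold criterion and oscillating critical amplitude of percolation\\ on pseudo-fractal simplicial and cell complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pseudo-fractal simplicial and cell complexes grow by gluing to every link, at every iteration, a polygon with a random number $m$ of sides. Link percolation on them has been predicted to have threshold $p_c=0$ and order parameter $P_\infty\propto p\exp(-\alpha/p^{\overline m-2})$, where $\overline m$ is the size of the smallest polygon. Here we solve the renormalization group equations without approximations, for an arbitrary distribution of $m$. We prove that $p_c=0$ if $\avg{m\ln\ln m}$ is finite and that $p_c=1$ otherwise. In the first case we factorize $P_\infty$ exactly and obtain its critical expansion to all orders. The expansion is multiplied by an amplitude that is periodic in the number of renormalization steps. Whenever $m$ is bounded, we prove that this amplitude is not constant and that the decay of its harmonics is fixed by the Julia set of the renormalization map. The oscillations can be large. The ratio between the maximum and the minimum of the amplitude never exceeds $\avg m/2$, and rare large polygons make it asymptotically at least $\avg m/3$, turning the order parameter into a staircase.
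\end{abstract}

\maketitle

\section{Introduction}

Simplicial and cell complexes describe networks assembled from triangles, squares and other polytopes, and they provide a natural setting for asking how geometry shapes critical phenomena \cite{Perspectives,Polytopes}. When they are built hierarchically, percolation on them can be studied with the real-space renormalization group (RG). This approach has revealed discontinuous transitions on hyperbolic complexes \cite{BSZ,KZB}, several types of critical behavior on branching complexes and scale-free flowers \cite{BKZ,Rozenfeld,Hasegawa}, and a vanishing threshold on Apollonian networks \cite{Auto}. A rigorous theory of critical exponents on hierarchical lattices is also available \cite{HK,Alves,Neroli}. The general theorems of Ref.~\cite{Alves} require the two initial nodes not to be adjacent, which makes the critical fixed point strictly repelling. The pseudo-fractal complexes \cite{DGM} violate this hypothesis, and their critical fixed point is marginal.

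Dorogovtsev \cite{Doro} found with an approximate RG that on the pseudo-fractal made of triangles the giant component behaves as $e^{-{\rm const}/p}$, where $p$ is the probability of retaining a link. Sun, Ziff and Bianconi \cite{SZB} introduced complexes made of polygons with a distribution $q_m$ of the number of sides. They derived exact recursions, concluded that $p_c=0$, and obtained from a continuum approximation
\begin{equation}
P_\infty\propto p\exp(-\alpha/p^{\overline m-2}),
\label{old}
\end{equation}
where $\overline m$ is the smallest $m$ with $q_m>0$ and $\alpha$ is an unevaluated constant.

Here we determine when a giant component exists on these complexes, and we find its exact critical form. Writing $\mu=\avg m$, $k=\overline m-2$ and $a=q_{\overline m}$, we prove three results.

(i) For every $q_m$ and every $0<p<1$, the fraction of nodes in the largest component converges in probability to a nonrandom limit $P_\infty(p)$. The fraction in the second largest component converges to zero. Moreover
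\begin{equation}
P_\infty(p)>0\quad\Longleftrightarrow\quad\avg{m\ln\ln m}<\infty .
\label{criterion}
\end{equation}
Hence $p_c=0$ when this moment is finite and $p_c=1$ when it diverges.

(ii) If $\avg{m\ln\ln m}<\infty$, there is a positive continuous function $\Omega$ of period one such that, as $p\to0$ and to all orders,
\begin{equation}
P_\infty(p)\sim\Omega\big(\Phi(p)\big)\,p^{\sigma}\exp\Big(-\sum_{j=1}^{k}\frac{\alpha_j}{p^{j}}\Big)\big(1+c_1p+c_2p^2+\cdots\big).
\label{main}
\end{equation}
The phase $\Phi(p)\sim-1/(kap^k)$ increases by one at each RG step. The constants $\alpha_j$ and $\sigma$ are given in Eq.~(\ref{constants}), and $\alpha_k=\ln(\mu/2)/(ka)$.

(iii) If $m$ is bounded, $\Omega$ is not constant. Its Fourier coefficients $\Omega_j$ obey
\begin{equation}
\limsup_{j\to\infty}|\Omega_j|^{1/j}=e^{-2\pi h}\geq e^{-\pi^2/\ln2},
\label{fourier}
\end{equation}
where $h>0$ is a distance to the Julia set of the RG map, defined in Sec.~\ref{sec:osc}. In addition, for every $\mu>3$ the supremum over the distributions with mean $\mu$ and finite $\avg{m\ln\ln m}$ satisfies
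\begin{equation}
\frac{\mu}{3}\leq\sup_{q}\frac{\max\Omega}{\min\Omega}\leq\frac{\mu}{2}.
\label{ratio}
\end{equation}
The lower bound is approached by distributions with just two polygon sizes.

Thus Eq.~(\ref{old}) gives the correct order of $\ln P_\infty$ under the moment condition. For bounded $m$, however, it is never an asymptotic equivalence, and no change of its constants or of its power of $p$ makes it one.

Periodic amplitudes are well known for power laws at strictly repelling fixed points of hierarchical models \cite{DIL,CG,Luck}, and they also accompany Lifshitz singularities \cite{NL}. The idea of relating their harmonics to the Julia set is taken from Refs.~\cite{DIL,CG}. Criteria for a nonconstant amplitude of Poincar\'e functions are given in Ref.~\cite{DGV}. Those results do not cover our problem, in which the fixed point is marginal and the amplitude comes from a product of noncommuting matrices. Criterion (\ref{criterion}) resembles the $\avg{m\ln m}$ condition of Kesten and Stigum for branching processes \cite{KS}, but it is strictly weaker.

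In Sec.~II we define the complexes. In Sec.~III we derive the RG equations and prove (i). In Sec.~IV we solve the RG flow near the marginal fixed point. In Sec.~V we prove (ii) and (iii), and in Sec.~VI we conclude.

\section{Random pseudo-fractal simplicial and cell complexes}

We use the model of Ref.~\cite{SZB}. The complex $\G_0$ is one link, whose ends we call terminals. All other nodes are called inner nodes. To obtain $\G_{n+1}$ from $\G_n$ we glue a polygon to each link, drawing its number of sides $m\geq3$ from $q_m$ independently of all other polygons.

For $0\leq j\leq n$, the complex $\G_n$ can also be obtained from the skeleton $\G_{n-j}$ by replacing each link with an independent copy of $\G_j$. We call these copies $j$-blocks. In particular a $(j+1)$-block is a ring of $m$ $j$-blocks. One of them, the base, joins its two terminals.

Let $L_n$ and $N_n$ be the numbers of links and of inner nodes. They satisfy $L_{n+1}\geq3L_n$ and, for $n\geq1$, $N_n+2\leq L_n$. Their expectations are
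\begin{equation}
\overline L_n=\mu^n,\qquad \overline N_n=\kappa(\mu^n-1),\qquad \kappa=\frac{\mu-2}{\mu-1}.
\end{equation}
We assume $\mu<\infty$, except in the last paragraph of Sec.~III. We write $\avg{X;\mathcal E}$ for the average of $X$ over $q_m$ restricted to the event $\mathcal E$. The symbol $\E$ averages over both the complex and the percolation configuration. The positive constants $c,C$ may change from line to line.

\section{Link percolation on pseudo-fractal complexes}

\subsection{Linking probability}

Each link is retained independently with probability $p\in(0,1)$. We call a block linked if its terminals are connected inside it. The probability $T_n$ that $\G_n$ is linked obeys \cite{SZB}
\begin{equation}
T_{n+1}=f(T_n),\qquad T_0=p,\qquad f(T)=T+(1-T)Q(T).
\label{RG}
\end{equation}
Here and below
\begin{equation}
Q(T)=\avg{T^{m-1}},\qquad H(T)=\Big\langle\sum_{i=0}^{m-2}T^i\Big\rangle=\frac{1-Q(T)}{1-T}.
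\end{equation}
On $[0,1]$ we have $Q'\leq H$ and $1\leq H\leq\mu-1$, and
\begin{equation}
1-f=(1-T)^2H,\qquad f'=(1-T)(H+Q').
\label{ident}
\end{equation}
Therefore $f$ is an increasing analytic diffeomorphism of $(0,1)$, and $T_n$ increases to $1$. The first identity then gives
\begin{equation}
(1-p)^{2^n}\leq1-T_n\leq Ce^{-c2^n},
\label{double}
\end{equation}
with constants that depend on $p$.

\subsection{Transfer matrix}

Let $u_n$ be the expected number of inner nodes of $\G_n$ connected to a given terminal. Let $w_n$ be the expected number connected to at least one terminal. The quantity $M_n$ studied in Ref.~\cite{SZB}, which counts the nodes connected to both, equals $2u_n-w_n$.

We label the nodes of the ring forming $\G_{n+1}$ by $0,\dots,m-1$, with terminals $0$ and $m-1$, and we put $T=T_n$. The target is $\{0\}$ when we compute $u_{n+1}$ and $\{0,m-1\}$ when we compute $w_{n+1}$.

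A self-avoiding path from an inner node of a block to the target can use that block only in its initial stretch. So the node reaches the target if and only if it is connected, inside the block, to a terminal that reaches the target through the other blocks. For the two terminals of the block these last events are independent of each other and of the block. If their probabilities are $\rho$ and $\rho'$, the block contributes
\begin{equation}
(\rho+\rho'-2\rho\rho')\,u_n+\rho\rho'\,w_n .
\label{block}
\end{equation}
For the first target, $(\rho,\rho')=(T^i,T^{m-1-i})$ with $0\leq i\leq m-1$. For the second target, $(\rho,\rho')=(T^i,T^{m-2-i})$ with $0\leq i\leq m-2$, and the base has $\rho=\rho'=1$.

Summing over the blocks and adding the nodes of the ring, we find that $\mathbf V_n=(u_n,w_n)^\top$ obeys
\begin{equation}
\mathbf V_{n+1}=\A(T_n)\mathbf V_n+\mathbf b(T_n),\qquad\mathbf V_0=\mathbf 0,
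\label{rec}
\end{equation}
where
\begin{equation}
\A=\begin{pmatrix}2(H-TQ')&Q+TQ'\\ 2(H-Q')&1+Q'\end{pmatrix},\qquad
\mathbf b=\Big\langle\sum_{i=1}^{m-2}\begin{pmatrix}T^i+T^{m-i}-T^m\\ T^i+T^{m-1-i}-T^{m-1}\end{pmatrix}\Big\rangle .
\label{A}
\end{equation}
The largest eigenvalue of $\A$ is the one found in Ref.~\cite{SZB} from a $4\times4$ Jacobian. We will use the following properties, valid for $0\leq T\leq1$.

(a) The entries of $\A$ are nonnegative. A row sum is the expected number of blocks with a terminal that reaches the target. Hence the first row sum is at least $2$, and it is at most the second, which is at most $\mu$.

(b) The matrix $\A$ preserves the cone $0\leq u\leq w$, because the difference of the two components of $\A(u,w)^\top$ is $(1-T)[(H+Q')w-2Q'u]\geq0$. On this cone expression (\ref{block}) is nondecreasing in $\rho$ and $\rho'$. Therefore, if $\mathbf v$ is in the cone, $\mathbf v'\geq\mathbf v$ and $T'\geq T$, then $\A(T')\mathbf v'\geq\A(T)\mathbf v$ componentwise.

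(c) The entries of $\mathbf b$ lie in $(0,\mu-2]$ for $T>0$, and $\mathbf b=(T,2T)^\top+O(T^2)$.

\subsection{Order parameter}

We set $\Ah=\A/\mu$ and use the maximum row sum norm, so that $\|\Ah\|\leq1$. Both rows of $\Ah(1)$ are equal to $\mathbf e=(0,1)$. Since $1-\rho\rho'\leq\min\{1,m(1-T)\}$ in Eq.~(\ref{block}),
\begin{equation}
\|\Ah(T)-\Ah(1)\|\leq2\eta(T),\qquad \eta(T)=\mu^{-1}\big\langle m\min\{1,m(1-T)\}\big\rangle .
\label{eta}
\end{equation}
To obtain a bound in the opposite direction we note that, by (a),
\[
1-\|\Ah\|=\mu^{-1}\Big\langle\sum_{i=0}^{m-2}(1-T^i)(1-T^{m-2-i})\Big\rangle .
\]
If $m(1-T)\geq8$, at least $m/4$ terms have both exponents at least $m/8$. Each of these terms is at least $(1-e^{-1})^2>4/11$. Thus
\begin{equation}
\|\Ah(T)\|\leq1-\frac{1}{11\mu}\avg{m;\,m(1-T)\geq8}.
\label{loss}
\end{equation}
By Eq.~(\ref{double}), a ring of $m$ blocks is likely to be broken during about $\log_2\ln m$ RG steps. More precisely,
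\begin{equation}
\sum_{n\geq0}\min\{1,m(1-T_n)\}\leq\log_2\ln m+C,\qquad
\#\{n:m(1-T_n)\geq8\}\geq\log_2\ln m-C.
\label{count}
\end{equation}

We now consider the row vector
\begin{equation}
\el(T)=\lim_{n\to\infty}\mathbf e\,\Ah(f^{n-1}(T))\cdots\Ah(f(T))\Ah(T),\qquad 0<T<1,
\label{ell}
\end{equation}
where $f^n$ denotes the $n$th iterate of $f$. If $\avg{m\ln\ln m}=\infty$, Eqs.~(\ref{loss}) and (\ref{count}) show that the product of the norms tends to zero, so $\el\equiv\mathbf 0$.

If $\avg{m\ln\ln m}<\infty$, Eq.~(\ref{count}) gives $\sum_n\eta(f^n(T))<\infty$. Because $\mathbf e\Ah(1)=\mathbf e$, consecutive terms of the sequence (\ref{ell}) differ by at most $2\eta(f^n(T))$. The limit therefore exists. It is locally uniform, since $\eta$ decreases and $f$ increases, so $\el$ is continuous. It satisfies
\begin{equation}
\mu\,\el(T)=\el(f(T))\A(T),\qquad \|\el(T)-\mathbf e\|\leq2\sum_{n\geq0}\eta(f^n(T)).
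\label{elleq}
\end{equation}
In particular $\el(T_n)\to\mathbf e$.

In both cases, iterating Eq.~(\ref{rec}) and using dominated convergence, we obtain
\begin{equation}
P_\infty(p)\equiv\lim_{n\to\infty}\frac{w_n}{\overline N_n}=\frac1\kappa\sum_{j\geq0}\mu^{-j-1}\,\el(T_{j+1})\,\mathbf b(T_j).
\label{series}
\end{equation}
The two rows of $\Ah(T_n)$ have the same limit, so $w_n-u_n=o(\mu^n)$. Hence $P_\infty$ is also the limit of $M_n/\overline N_n$, as in Ref.~\cite{SZB}. By (c), the series (\ref{series}) is positive exactly when $\avg{m\ln\ln m}<\infty$. This proves Eq.~(\ref{criterion}) for the averaged order parameter.

For example, let $q_m\propto1/[m^2\ln m\,(\ln\ln m)^{\nu}]$. The mean is finite for all $\nu>1$, and $T_n\to1$ for all $p>0$. Nevertheless $p_c=1$ for $1<\nu\leq2$, while $p_c=0$ for $\nu>2$.

\subsection{Self-averaging and uniqueness of the giant component}

We now show that $P_\infty$ describes a single realization. Let $\mathcal C_1\geq\mathcal C_2$ be the sizes of the two largest components of $\G_n$. We fix $J\geq1$ and call a node anchored if it is an inner node of a $J$-block and is connected inside that block to one of its terminals.

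Given the skeleton, the $L_{n-J}\geq3^{n-J}$ blocks are independent and identically distributed. We apply the law of large numbers as $n\to\infty$. Divided by $L_{n-J}$, their total numbers of links, inner nodes and anchored nodes converge in probability to $\mu^J$, $\overline N_J$ and $w_J$. The largest block has size $o(L_{n-J})$, and the skeleton has at most $L_{n-J}$ nodes. A component either lies inside one block or consists of anchored nodes and nodes of the skeleton. Therefore, with probability tending to one,
\begin{equation}
\frac{\mathcal C_1+\mathcal C_2}{N_n}\leq\frac{w_J+1}{\overline N_J}+o(1).
\label{upper}
\end{equation}
As $J\to\infty$ the right side tends to $P_\infty$. This settles the case $P_\infty=0$.

For the matching lower bound we assume $\avg{m\ln\ln m}<\infty$. We call a $(j+1)$-block defective if one of its $j$-blocks is not linked. We denote by $D_j$ the number of links of $\G_n$ that lie in defective $(j+1)$-blocks. An anchored node that lies in no defective $(j+1)$-block with $J\leq j<n$ is connected to both terminals of $\G_n$. So at most $\sum_{j=J}^{n-1}D_j$ anchored nodes miss this component. We split $D_j$ according to whether the ring of the block has more than $m_j^*=\exp(2^{j/2})$ sides.

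Consider first the rings with $m>m_j^*$. Given $\G_{n-j}$, the $j$-blocks are exchangeable, so each has an expected share $1/L_{n-j}$ of the links of $\G_n$. There are $L_{n-j-1}\leq L_{n-j}/3$ rings in total. The expected share of the long rings is thus at most $\avg{m;m>m_j^*}/3$.

For the other rings we need $d_j=\E[L_j;\ \G_j\text{ is not linked}]$. If $\G_{j+1}$ is not linked, both its base and the path formed by its other blocks fail. We count the links of the base when the path fails, and the links of the path when the base fails. By independence,
\[
d_{j+1}\leq\mu^j[1-Q(T_j)]+(\mu-1)\mu^j(1-T_j)\leq2\mu^{j+1}(1-T_j).
\]
A union bound over the unlinked block now gives
\[
\E[L_{j+1};\ \G_{j+1}\text{ is defective},\ m\leq m_j^*]\leq\mu\big[d_j+m_j^*\mu^j(1-T_j)\big].
\]
Since $L_n\geq L_{n-j-1}$, we conclude that
\begin{equation}
\E[D_j/L_n]\leq\tfrac13\avg{m;m>m_j^*}+\mu\big[d_j+m_j^*\mu^j(1-T_j)\big].
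\end{equation}
The right side does not depend on $n$. Its first term is summable in $j$ because $\avg{m\ln\ln m}<\infty$, and its second term is summable by Eq.~(\ref{double}). Let $\epsilon_J\to0$ be its sum over $j\geq J$. By Markov's inequality, with probability at least $1-\sqrt{\epsilon_J}-o(1)$,
\begin{equation}
\frac{\mathcal C_1}{N_n}\geq\frac{w_J-\sqrt{\epsilon_J}\,\mu^J}{\overline N_J+1}-o(1).
\label{lower}
\end{equation}
Letting $J\to\infty$ in Eqs.~(\ref{upper}) and (\ref{lower}) gives $\mathcal C_1/N_n\to P_\infty$ and $\mathcal C_2/N_n\to0$ in probability.

Finally suppose that $\mu=\infty$. Then $N_n/L_{n-1}\to\infty$ by the law of large numbers. Given the complex, on average at most $2L_{n-1}/(1-p)$ nodes of the last iteration are connected to older nodes. Every component without older nodes is a run of retained links along a polygon, and the longest run is $O(\ln N_n)$ with high probability. Hence $\mathcal C_1/N_n\to0$, and the proof of (i) is complete.

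\section{RG flow}

\subsection{Sums along the flow}

Near the origin $f(T)=T+aT^{k+1}+O(T^{k+2})$. We use the standard tools for such parabolic fixed points \cite{Milnor}, starting from the repelling petal
\[
\cP=\{T\in\mathbb C:\ |\arg T|<\pi/(2k),\ {\rm Re}\,T^{-k}>K\},
\]
with $K$ large. In the variable $Z=T^{-k}$ the local inverse of $f$ reads $Z\mapsto Z+ka+O(|Z|^{-1/k})$. It therefore maps $\cP$ into itself. The backward orbit $T_{-i}=f^{-i}(T)$ obeys $|T_{-i}|^{-k}\geq c(|T|^{-k}+i)$, and so
\begin{equation}
\sum_{i\geq1}|T_{-i}|^{k+j}=O(|T|^j)\qquad(j\geq1).
\label{sumorbit}
\end{equation}

We call a function regular if it is analytic on $\cP$, real analytic on $(0,1)$, and has an asymptotic power series as $T\to0$ in $\cP$. For every regular $g$ there is a unique function $S=\cS[g]$, analytic on the same sets, such that
\begin{equation}
S(f(T))-S(T)=g(T),\qquad S(T)\sim t_0\ln T+\sum_{j\geq-k,\ j\neq0}t_jT^j .
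\label{cohom}
\end{equation}
To see this, note that the operation $S\mapsto S\circ f-S$ sends $T^j$ to $jaT^{j+k}+\cdots$ and $\ln T$ to $aT^k+\cdots$. This determines the $t_j$ recursively. The series $S_J$ truncated at order $J\geq1$ leaves a residual $e_J=g-(S_J\circ f-S_J)=O(T^{J+k+1})$. By Eq.~(\ref{sumorbit}), the function
\[
S=S_J+\sum_{i\geq1}e_J(T_{-i})
\]
solves the equation and equals $S_J+O(T^{J+1})$. The difference of two solutions is constant along orbits and vanishes at the origin, so $S$ is unique and independent of $J$. The equation itself extends $S$ to $(0,1)$.

By Cauchy's estimates, the expansion can be differentiated on the real axis. With $\delta=(1-T)Q$, Taylor's formula gives $g=S'\delta+S''\delta^2/2+O(T^{k+1})$. Here $S''\delta^2=-(k+1)a\,g(0)T^k+O(T^{k+1})$. The singular part of $S$ is therefore fixed by
\begin{equation}
S'(T)=\frac{g(T)}{(1-T)Q(T)}+\frac{(k+1)\,g(0)}{2T}+O(1).
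\label{sing}
\end{equation}

The phase in Eq.~(\ref{main}) is the Fatou coordinate
\begin{equation}
\Phi=\cS[1],\qquad\Phi(f(T))=\Phi(T)+1 .
\end{equation}
Its derivative is positive near the origin, and hence everywhere by the functional equation. So $\Phi$ maps $(0,1)$ increasingly onto $\mathbb R$. We denote its inverse by $\Psi$.

\subsection{Invariant direction}

The eigenvectors of $\A(T)$ change along the flow. We replace them by a direction $(1,s(T))^\top$ that the flow preserves exactly. This requires
\begin{equation}
s(f(T))=\mathcal M(T,s(T)),\qquad \mathcal M(T,s)=\frac{A_{21}(T)+A_{22}(T)s}{A_{11}(T)+A_{12}(T)s}.
\label{slope}
\end{equation}
We have $\mathcal M(0,s)=1+s/2$. For small $T$, the map $\mathcal M(T,\cdot)$ thus sends the disk $|s-2|\leq1$ into itself with Lipschitz constant at most $2/3$. The limit
\[
s(T)=\lim_{i\to\infty}\mathcal M\big(T_{-1},\mathcal M(T_{-2},\dots\mathcal M(T_{-i},2)\dots)\big)
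\]
is then an analytic solution on $\cP$.

Equation (\ref{slope}) also has a formal power series solution with constant term $2$, because $\partial_s\mathcal M(0,2)\neq1$. Its truncation at order $J$ has a residual $O(T^{J+1})$. By contraction, it differs from $s$ by at most $C\sum_i(2/3)^i|T_{-i}|^{J+1}=O(T^{J+1})$. Equation (\ref{slope}) extends $s$ to $(0,1)$, where $s\geq1$ by (b). So $s$ is regular.

The growth factor along this direction is $\lambda=A_{11}+A_{12}s$. Property (a) and Eq.~(\ref{A}) give
\begin{equation}
\lambda(T)\geq2\quad\text{on }(0,1),\qquad \lambda(T)=\frac{2}{1-T}+O(T^{k+1}).
\label{lambda}
\end{equation}
We can now define an exact solution of the homogeneous part of Eq.~(\ref{rec}):
\begin{equation}
R=\exp\cS[\ln\lambda],\qquad\mathbf r=R\,(1,s)^\top,\qquad \mathbf r(f(T))=\A(T)\mathbf r(T).
\label{r}
\end{equation}

We will need the fact that
\begin{equation}
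2^{-\Phi(T)}\,\mathbf r(T)\ \text{ is componentwise nondecreasing on }(0,1).
\label{mono}
\end{equation}
To prove it, take $T<T'$ and $\Delta=\Phi(T')-\Phi(T)$. The function $\ln R-\Phi\ln2=\cS[\ln(\lambda/2)]$ has derivative $O(T^{-k})$ by Eq.~(\ref{sing}), while $T'_{-i}-T_{-i}=O(T_{-i}^{k+1})$. Hence each component of $\mathbf r(T'_{-i})$, divided by the same component of $\mathbf r(T_{-i})$, tends to $2^\Delta$ as $i\to\infty$. Applying (b) $i$ times gives $\mathbf r(T')\geq[1-o(1)]\,2^\Delta\mathbf r(T)$, which is the claim.

\section{Critical properties of the order parameter}

\subsection{Exact factorization}

From now on $\avg{m\ln\ln m}<\infty$. The vector $\el$ is selected by the fixed point $T=1$ and the vector $\mathbf r$ by the fixed point $T=0$. By Eqs.~(\ref{elleq}) and (\ref{r}), their product is multiplied by $\mu$ at each RG step. It follows that
\begin{equation}
\Omega(x)=\kappa^{-1}\mu^{-x}\,\el(\Psi(x))\,\mathbf r(\Psi(x))
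\label{Omega}
\end{equation}
is continuous and has period one. The function $\Lambda=\el\,(1,s)^\top$ obeys
\begin{equation}
\mu\Lambda(T)=\lambda(T)\Lambda(f(T)).
\label{Lambda}
\end{equation}
Since $\el(T_n)\to\mathbf e$, we have $\Lambda>0$ everywhere, and hence $\Omega>0$.

Writing $\chi=\kappa P_\infty/\Lambda$, we obtain for all $0<p<1$ the factorization
\begin{equation}
P_\infty(p)=\Omega(\Phi(p))\;\chi(p)\;\exp\big\{\cS[\ln(\mu/\lambda)](p)\big\}.
\label{factor}
\end{equation}
It remains to show that $\chi$ has an ordinary power expansion, so that all the oscillation is carried by $\Omega$.

\subsection{Critical expansions}

We put $\theta=\ell_2/\Lambda$, so that $\el=\Lambda(1-s\theta,\theta)$ and $0\leq\theta\leq1$. The function $\chi$ is bounded too. Indeed $\el(T_{j+1})\mathbf b(T_j)\leq\mu\Lambda(T_{j+1})$ by (c). Equations (\ref{lambda}) and (\ref{Lambda}) give $\Lambda(T_{j+1})\leq(\mu/2)^{j+1}\Lambda(p)$. Inserting these bounds in Eq.~(\ref{series}) yields $\chi\leq\mu$.

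Equation (\ref{series}) also implies $\mu\kappa P_\infty=(\el\circ f)\,\mathbf b+\kappa P_\infty\circ f$. We divide this relation, and the second component of the identity in Eq.~(\ref{elleq}), by $\Lambda\circ f$. The result is
\begin{align}
\lambda\theta&=A_{12}+[A_{22}-(s\circ f)A_{12}]\;\theta\circ f,\nonumber\\
\lambda\chi&=b_1+[b_2-(s\circ f)b_1]\;\theta\circ f+\chi\circ f .
\label{thetachi}
\end{align}

Consider any bounded solution of $y=g_0+g_1\,y\circ f$, where $g_0$ and $g_1$ have asymptotic power series and $g_1(0)=1/2$. The equation has a unique formal power series solution. Let $e$ be the difference between $y$ and this series truncated at order $J$. For $T$ below a small $T_*$,
\[
|e(T)|\leq CT^{J+1}+\tfrac23|e(f(T))|,\qquad [f(T)/T]^{J+1}\leq\tfrac54 .
\]
The ratio $E(T)=|e(T)|/T^{J+1}$ thus obeys $E(T)\leq C+\frac56E(f(T))$. It is bounded on $[T_*,f(T_*)]$, and by induction it is bounded on $(0,T_*]$. So the formal series is the asymptotic expansion of $y$.

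We apply this first to $\theta$ and then to $\chi$. Both have expansions to all orders. By (c) and $s(0)=2$, the second line of Eq.~(\ref{thetachi}) gives
\begin{equation}
\chi(p)=p+O(p^2).
\label{chi}
\end{equation}

\subsection{Critical scaling of the order parameter}

Equations (\ref{cohom}), (\ref{factor}) and (\ref{chi}) prove Eq.~(\ref{main}). To identify the constants we use the Laurent expansion
\begin{equation}
\frac{\ln[\mu(1-T)/2]}{(1-T)Q(T)}=\sum_{j=0}^k\frac{\gamma_j}{T^{j+1}}+O(1).
\end{equation}
Integrating Eq.~(\ref{sing}) with $g=\ln(\mu/\lambda)$ and using Eq.~(\ref{lambda}), we find
\begin{equation}
\alpha_j=\frac{\gamma_j}{j},\qquad\sigma=1+\gamma_0+\frac{k+1}{2}\ln\frac\mu2 .
\label{constants}
\end{equation}
This completes the proof of (ii).

For a deterministic complex of $m$-polygons, in terms of the harmonic numbers $\mathcal H_i$ with $\mathcal H_0=0$,
\begin{equation}
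\alpha_j=\frac{\ln(m/2)-\mathcal H_{m-2-j}}{j},\qquad \sigma=1-\mathcal H_{m-2}+\frac{m+1}{2}\ln\frac m2 .
\end{equation}
Because $\Omega$ is uniformly continuous, $\Phi$ may be replaced at leading order by its singular part. For triangles and for squares, each with its own function $\Omega$, we obtain
\begin{align}
m=3:\quad P_\infty&\sim\Omega\Big(2\ln p-\frac1p\Big)\,p^{2\ln(3/2)}\exp\Big(-\frac{\ln(3/2)}{p}\Big),\\
m=4:\quad P_\infty&\sim\Omega\Big(\frac52\ln p-\frac1p-\frac1{2p^2}\Big)\,p^{(5\ln2-1)/2}\exp\Big(-\frac{\ln2}{2p^2}+\frac{1-\ln2}{p}\Big).
\end{align}
The factor $p$ of Eq.~(\ref{old}) corresponds to $\chi$ alone. The product of the growth factors along the flow supplies a further power of $p$ and, for $\overline m>3$, further terms in the exponent.

\subsection{Oscillations of the amplitude}
\label{sec:osc}

Periodicity does not exclude that $\Omega$ is constant. We now rule this out when $m$ is bounded, so that $f$ and $\A$ are polynomials. The idea is that the zero of the order parameter at $p=0$ is repeated at the complex preimages of the origin under $f$. There $\mathbf r$ is finite, so $\Omega$ must vanish.

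By Eq.~(\ref{ident}) the fixed point $T=1$ is superattracting. Let $\cB\subset\mathbb C$ be its immediate basin. It is bounded, it is symmetric under conjugation, it contains $(0,1]$, and $0\in\partial\cB$. The boundary $\partial\cB$ is part of the Julia set. On compact subsets of $\cB$ the quantities $|1-f^n(T)|$ are uniformly summable. Hence the limit (\ref{ell}) is analytic on $\cB$, and the identity in Eq.~(\ref{elleq}) holds there.

We use the following theorem of Roesch and Yin \cite{RY}: a bounded Fatou component of a polynomial of degree at least two is a Jordan domain, unless it is eventually mapped to a Siegel disk. By Carath\'eodory's theorem, a Riemann map $\varphi$ from the unit disk $\mathbb D$ onto $\cB$ therefore extends to a homeomorphism of the closures. We choose $\varphi(0)=1$ and $\varphi'(0)<0$. By symmetry $\varphi$ then maps $[0,1]$ onto itself, with $\varphi(1)=0$.

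The map $B=\varphi^{-1}\circ f\circ\varphi$ is a finite Blaschke product with $B(1)=1$ and a double zero at the origin. Hence $|B'|\geq2$ on the unit circle, and the iterated preimages of $1$ are dense in the circle. Their images under $\varphi$ form a dense subset $\mathcal Z$ of $\partial\cB$.

Every point $\varphi(z_*)\in\mathcal Z$ is the limit of a sequence in $\cB$ along which $\el\to\mathbf 0$. To see this, let $B^n(z_*)=1$. The map $B^n$ is locally invertible at $z_*$ and preserves the inside and the outside of the circle. So there are points $z_i\to z_*$ in $\mathbb D$ with $B^n(z_i)\in(0,1)$. The numbers $p_i=f^n(\varphi(z_i))$ are then real and tend to $0^+$. On the real axis $\|\el\|\leq\Lambda=\kappa\,\Omega(\Phi)\,\mu^\Phi/R$, which tends to zero at the origin because $\mu>2$. Finally $\el(\varphi(z_i))$ is $\el(p_i)$ times a product of $n$ bounded matrices, so it tends to zero as claimed.

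Next we continue $\Omega$ to complex arguments. By the Leau--Fatou flower theorem \cite{Milnor}, all small $T$ with $|\arg(T^k)|>\pi/4$ are attracted to the origin, so they lie outside $\overline{\cB}$. For small $\epsilon$ consider
\[
W=\varphi(\{z\in\mathbb D:|z-1|<\epsilon\}).
\]
This set is connected, it contains positive numbers, and it contains all points of $\cB$ close enough to the origin. It follows that $\overline W\setminus\{0\}\subset\cP$. The function
\begin{equation}
F=\kappa^{-1}\mu^{-\Phi}\,\el\,\mathbf r
\end{equation}
is analytic on $W$ and equals $\Omega\circ\Phi$ on the real axis. The factor $\mu^{-\Phi}\mathbf r$ is analytic on all of $\cP$. Therefore $F$ tends to zero along the sequences just constructed, at each point of $\mathcal Z\setminus\{0\}$ on the boundary arc of $W$.

The function $\Psi$ extends to an entire function with $\Psi(x+1)=f(\Psi(x))$ \cite{Milnor}. On the far left part of any horizontal strip it is inverse to $\Phi$, takes values in $\cP$, and tends to zero. We define $h$ as the half-width of the widest strip $|{\rm Im}\,x|<h$ that $\Psi$ maps into $\cB$. The set of $x$ for which $\Psi(x)$ is attracted to $1$ is open, is invariant under $x\mapsto x\pm1$, and contains $\mathbb R$. Hence $h>0$. Moreover
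\begin{equation}
h\leq\frac{\pi}{2\ln2}.
\label{hbound}
\end{equation}
Otherwise, take $\pi/(2\ln2)<h'<h$ and $\zeta=e^{\pi x/(2h')}$. Then $1-\Psi$ is bounded and analytic in the half-plane ${\rm Re}\,\zeta\geq0$, $\zeta\neq0$. By Eq.~(\ref{double}) it is $O(\exp[-c\,\zeta^{2h'\ln2/\pi}])$ on the positive axis, so it decays faster than every exponential. The Phragm\'en--Lindel\"of principle \cite{Titchmarsh} forces such a function to vanish identically, which is absurd.

The far left part of the strip $|{\rm Im}\,x|<h$ is mapped into $W$. So $F\circ\Psi$ and periodicity continue $\Omega$ analytically to the whole strip.

Suppose that $\Omega$ were analytic in a wider strip. By the definition of $h$ and compactness of one period, there is a point $x_0$ with $|{\rm Im}\,x_0|=h$ and $\Psi(x_0)\in\partial\cB$. The same holds for $x_0-1,x_0-2,\dots$. We can thus assume that $\Psi(x_0)$ is a nonzero interior point of the boundary arc of $W$. Then $\Omega\circ\Phi$ is analytic in a neighborhood $O$ of $\Psi(x_0)$.

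Let $W_0\subset O\cap W$ be the image under $\varphi$ of the intersection of $\mathbb D$ with a small disk centered at $\varphi^{-1}(\Psi(x_0))$. This set is connected. It contains the image of an open piece of the strip $|{\rm Im}\,x|<h$, on which $\Omega\circ\Phi=F$. The equality therefore holds on all of $W_0$. Consequently $\Omega\circ\Phi$ vanishes at all points of $\mathcal Z$ near $\Psi(x_0)$. These zeros accumulate inside $O$, so $\Omega\equiv0$. This contradicts $\Omega>0$ on the real axis.

The widest strip of analyticity of $\Omega(x)=\sum_j\Omega_je^{2\pi ijx}$ thus has half-width exactly $h$. Together with Eq.~(\ref{hbound}) this proves Eq.~(\ref{fourier}). In particular $\Omega$ has infinitely many nonzero harmonics.

\subsection{Size of the oscillations}

By (b) and Eq.~(\ref{ell}), the product $\el(T)\mathbf v$ is nondecreasing in $T$ for every $\mathbf v$ in the cone. Combined with Eq.~(\ref{mono}), this shows that $(\mu/2)^x\,\Omega(x)$ is nondecreasing. Every maximum of $\Omega$ is followed by a minimum within one period. Hence $\max\Omega/\min\Omega\leq\mu/2$, which is the upper bound in Eq.~(\ref{ratio}).

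For the lower bound we fix $\mu>3$ and mix triangles with rare polygons of $\hat m\to\infty$ sides:
\begin{equation}
q_3=1-\epsilon,\qquad q_{\hat m}=\epsilon=\frac{\mu-3}{\hat m-3}.
\end{equation}
The large polygons stay broken until $1-T$ is of order $1/\hat m$. We therefore compare the two points
\[
T^-=1-\frac{\xi}{\hat m},\qquad T^+=1-\frac{1}{\xi\hat m},
\]
where $\xi$ is large and fixed. In this subsection all constants are independent of $\hat m$ and $\xi$.

We have $\eta(T)\leq\hat m(1-T)$ and $1-f(T)\leq\mu(1-T)^2$. Equation (\ref{elleq}) then gives $\|\el(T)-\mathbf e\|\leq4\hat m(1-T)$ whenever $1-T\leq1/(2\mu)$. So $\el(T^+)=\mathbf e+O(1/\xi)$ and $\el(f(T^-))\to\mathbf e$. From Eq.~(\ref{A}),
\[
A_{21}(T^-)=O(1/\xi)+o(1),\qquad A_{22}(T^-)\to3+(\mu-3)e^{-\xi}.
\]
Thus $\el(T^-)=(0,3/\mu)+O(1/\xi)+o(1)$. Since $0<r_1\leq r_2$, and $r_2(T^+)\geq r_2(T^-)$ by Eq.~(\ref{mono}), we obtain
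\begin{equation}
\frac{\Omega(\Phi(T^+))}{\Omega(\Phi(T^-))}\geq\mu^{-\Delta}\Big[\frac\mu3-O(1/\xi)-o(1)\Big],\qquad\Delta=\Phi(T^+)-\Phi(T^-).
\label{jump}
\end{equation}

It remains to show that $\Delta\to0$. The function $Y=T^2\Phi'$ tends to $1/(1-\epsilon)$ at the origin. For $T\leq1/2$, uniformly in large $\hat m$,
\[
\Big|\ln\frac{Y(f(T))}{Y(T)}\Big|=\Big|\ln\frac{f(T)^2}{T^2f'(T)}\Big|\leq CT^2\leq C\,[f(T)-T].
\]
Summing along a backward orbit gives $Y\leq C$ on $(0,f(1/2)]$. Hence $v=1/[(1-T)\Phi']$ is at least $c$ on the interval $[1/2,f(1/2)]$, which is contained in $[1/2,5/8]$. By Eq.~(\ref{ident}), for $T\geq1/2$ and $\epsilon\leq1/\mu$,
\[
v(f(T))=\Big(1+\frac{Q'(T)}{H(T)}\Big)v(T)\geq\Big(1+\frac1\mu\Big)v(T).
\]
By the lower bound in Eq.~(\ref{double}), the number of RG steps from $[1/2,f(1/2)]$ to $[T^-,T^+]$ diverges with $\hat m$. So the minimum of $v$ on $[T^-,T^+]$ diverges, and
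\[
\Delta=\int_{T^-}^{T^+}\frac{dT}{(1-T)\,v(T)}\leq\frac{2\ln\xi}{\min v}\to0 .
\]
Letting first $\hat m\to\infty$ and then $\xi\to\infty$ in Eq.~(\ref{jump}) gives $\liminf_{\hat m\to\infty}\max\Omega/\min\Omega\geq\mu/3$. This completes the proof of (iii).

The effect is directly visible in the order parameter. By Eq.~(\ref{factor}), as $p\to0$ one full period of $\Phi$ multiplies $P_\infty$ by $\mu/2$. For large $\hat m$, a factor of at least about $\mu/3$ is gained within a vanishing fraction of that period. All the rest of the period contributes a factor of at most about $3/2$. For large $\mu$ the graph of $\ln P_\infty$ against $1/p$ is therefore a staircase, with steps of width $1/q_3$ and height $\ln(\mu/2)$.

\section{Conclusions}

In this work we have solved link percolation on pseudo-fractal simplicial and cell complexes with an arbitrary distribution of polygon sizes. The two initial nodes are always connected in the infinite network limit when $p>0$, but this does not guarantee a giant component. A unique, self-averaging giant component exists for all $p>0$ if $\avg{m\ln\ln m}$ is finite, and for no $p<1$ otherwise.

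When it exists, its size factorizes into an essential singularity with explicit coefficients, a power series, and a periodic amplitude. We have proved that this amplitude oscillates for every bounded distribution of $m$, including the original pseudo-fractal made of triangles. We have also shown that the largest possible ratio between its maximum and its minimum is proportional to $\avg m$. The smallest polygons thus set the order of the singularity, while the largest ones decide whether the transition occurs and can dominate its amplitude.

We have not determined whether $\Omega$ can be constant for some unbounded distribution of $m$. We also leave open the exact value of the supremum in Eq.~(\ref{ratio}), which we have located within a factor $3/2$.

\end{document}
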